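\documentclass[11pt]{amsbook}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\acd}{acd}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fU}{\mathfrak U}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

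\title{Algebraic and Analytic Cohomological Dimension in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\chapter*{Algebraic and Analytic Cohomological Dimension}

\section*{Preface}

These notes prove that over a nonarchimedean field of positive characteristic, analytification cannot raise the coherent cohomological dimension. The theorem covers all quasi-projective varieties and all smooth varieties, and it applies to every coherent analytic sheaf, algebraic or not.

The same question in characteristic $0$, including the classical case of the complex numbers, is not settled here. For nonarchimedean fields of characteristic $0$, we reduce it to an estimate for Koszul complexes.

\section{Lecture I: Two cohomological dimensions}

For a noetherian scheme $X$, let $\cd(X)$ be the least $q\geq 0$ such that $H^i(X,F)=0$ for all $i>q$ and all coherent (equivalently, quasicoherent) sheaves $F$. For an analytic space $Y$, define $\acd(Y)$ in the same way, using all coherent analytic sheaves. A variety over a complete valued field has both invariants, and we want to compare them.

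\begin{question}\label{q:main} Is it always true that $\acd(X^\an)\leq \cd(X)$?
\end{question}

The comparison of algebraic and analytic cohomology on non-proper varieties goes back to Hartshorne, \cite[Chapter VI]{Hartshorne}. One cannot ask for equality over $\mathbb C$, as Serre found a surface that is Stein but not affine, cf.~\cite[Chapter VI, Example 3.2]{Hartshorne}. The inequality is known in the following situations.

\begin{enumerate}
\item[{\rm (i)}] If $X$ is affine, it is Theorem B, due in the nonarchimedean case to Kiehl, \cite{Kiehl}. This also handles any $X$ that is covered by $\cd(X)+1$ affine opens. The converse problem, whether Stein implies affine in rigid geometry, is studied by Maculan--Poineau, \cite{MaculanPoineau}.
\item[{\rm (ii)}] If $X$ is proper, it follows from GAGA, cf.~\cite{Koepf}.
\item[{\rm (iii)}] Over $\mathbb C$, Siu, \cite{Siu}, proves vanishing in the top degree $\dim X$ when $X$ has no proper component of that dimension. There are also results for complements of submanifolds of $\mathbb P^n$, due to Barth, \cite{Barth}, which use the convexity theory of Andreotti--Grauert, \cite{AndreottiGrauert}.
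\end{enumerate}

\noindent A general argument has to overcome the following.\\

{\bf Problems.}
\begin{enumerate}
\item[{\rm (i)}] An analytic cocycle has essential singularities along the boundary. To sum up algebraic primitives of its pieces, one needs bounds on their poles and norms. The definition of $\cd(X)$ contains no such bounds.
\item[{\rm (ii)}] A coherent sheaf on $X^\an$ need not be algebraic, and it comes with no presentation by algebraic sheaves. It is thus unclear how a hypothesis on algebraic sheaves can be applied to it.
\item[{\rm (iii)}] A class that vanishes on every quasicompact open subset of $X^\an$ need not vanish. One also needs an approximation theorem one degree lower.
\end{enumerate}

From now on, $K$ is a field complete for a nontrivial nonarchimedean absolute value, with valuation ring $\cO_K$, and $\varpi\in K$ satisfies $0<|\varpi|<1$. Analytic spaces are rigid spaces over $K$, and varieties are separated.

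Recall that a noetherian scheme $X$ has an \emph{ample family} if there are line bundles $L_1,\ldots,L_r$ with sections $f_j\in \Gamma(X,L_j)$ whose nonvanishing loci are affine and cover $X$. This holds if $X$ is quasi-projective over an affine scheme, and also if $X$ is regular and separated, cf.~\cite[Expos\'e II, 2.2]{SGA6}.

\begin{theorem}\label{thm:main} Assume that $K$ has characteristic $p>0$. Let $B$ be an affinoid $K$-algebra, for example $B=K$, and let $X$ be a separated $B$-scheme of finite type with an ample family. Then
\[
H^i(X^\an,F)=0
\]
for all $i>\cd(X)$ and all coherent sheaves $F$ on $X^\an$.
\end{theorem}

Here are three consequences, proved at the end of Lecture V. In all of them, $K$ has characteristic $p$.

\begin{corollary}\label{cor:constant} Let $k\subset K$ be a subfield on which the absolute value is trivial, such as an algebraic extension of $\mathbb F_p$. Let $X_0$ be a $k$-variety with an ample family, and $X=X_0\times_k K$. Then $\acd(X^\an)=\cd(X)$.
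\end{corollary}

\begin{corollary}\label{cor:CM} Let $Y\subset \mathbb P^n_K$ be a nonempty closed subscheme of codimension $e\geq 1$ whose homogeneous coordinate ring is Cohen--Macaulay. Then $\acd((\mathbb P^n_K\setminus Y)^\an)=e-1$.
\end{corollary}

\begin{corollary}\label{cor:etale} Let $X$ be as in Theorem~\ref{thm:main}, and let $\mathbb L$ be any \'etale local system of finite-dimensional $\mathbb F_p$-vector spaces on $X^\an$. Then $H^i_{\mathrm{\acute{e}t}}(X^\an,\mathbb L)=0$ for $i>\cd(X)+1$.
\end{corollary}

\begin{example} Let $X$ be the complement of the Segre variety $Y=\mathbb P^1\times \mathbb P^2\subset \mathbb P^5$. Corollary~\ref{cor:CM} gives $\acd(X^\an)=1$. This is not explained by a cover by two affines. Indeed, in geometric $\ell$-adic cohomology, $H^3_c(X)$ is the nonzero cokernel of $H^2(\mathbb P^5)\to H^2(Y)$, so $H^7(X)\neq 0$. A union of two affine fivefolds has no cohomology above degree $6$. Over $\mathbb C$, the same class and the holomorphic de Rham complex force $\acd(X^\an)\geq 2$.
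\end{example}

\section{Lecture II: Frobenius}

In this lecture we deal with Problem (i). It is convenient to pass first to Zariski open subsets of affinoids. For an affinoid algebra $A$ and $U=\Spec A\setminus V(f_1,\ldots,f_r)$, the space $U^\an$ is the corresponding Zariski open subset of $\Sp A$.

We will use Kiehl's Theorem B, \cite{Kiehl}, in the following form. A rigid space is \emph{quasi-Stein} if it is admissibly covered by an increasing sequence of affinoids whose restriction maps on functions have dense image. Coherent sheaves on such a space have no higher cohomology.

\begin{proposition}\label{prop:cone} Let $K$ be arbitrary, and let $X$ be a separated $B$-scheme of finite type with an ample family. There are an affinoid algebra $A$ and an open subset $U\subset \Spec A$ with
\[
\cd(U)\leq \cd(X)\ ,\qquad \acd(X^\an)\leq \acd(U^\an)\ .
\]
\end{proposition}

\begin{proof} Choose $L_j$ and $f_j$ as in the definition of an ample family. Let $T\to X$ be the $\mathbb G_m^r$-torsor given by the algebra $\bigoplus_{d\in \mathbb Z^r} L_1^{d_1}\otimes\cdots\otimes L_r^{d_r}$. The $f_j$ are functions on $T$, and the loci $T_{f_j}$ are affine and cover $T$.

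Each $\cO(T_{f_j})=\cO(T)[1/f_j]$ is generated over $B$ by finitely many homogeneous elements. After multiplication by a high power of $f_j$, these extend to $T$ and have positive total degree $d_1+\ldots+d_r$. We thus find homogeneous $g_1,\ldots,g_s\in \cO(T)$ of positive total degree, including the $f_j$, such that the $B$-algebra $R$ they generate satisfies $R[1/f_j]=\cO(T_{f_j})$ for all $j$. In other words, $T=\Spec R\setminus V(f_1,\ldots,f_r)$.

Let $\Sp A\subset (\Spec R)^\an$ be the affinoid where all $|g_\alpha|\leq 1$, and put $U=\Spec A\setminus V(f_1,\ldots,f_r)$. The maps $U\to T\to X$ are affine, so $\cd(U)\leq \cd(X)$.

Now let $\pi: U^\an\to X^\an$ be the projection, and let $F$ be coherent on $X^\an$. Let $V\subset X^\an$ be an affinoid open on which all $L_j$ are trivial. Then $\pi^{-1}(V)$ is the subspace of $V\times (\mathbb G_m^r)^\an$ where all $|g_\alpha|\leq 1$. Write $t_1,\ldots,t_r$ for the torus coordinates. The conditions $|\varpi|^n\leq |t_j|\leq |\varpi|^{-n}$ exhaust $\pi^{-1}(V)$ by affinoids, on each of which $\cO(V)[t_1^{\pm 1},\ldots,t_r^{\pm 1}]$ has dense image. So $\pi^{-1}(V)$ is quasi-Stein, and $F(V)[t_1^{\pm 1},\ldots,t_r^{\pm 1}]$ is dense in $\Gamma(\pi^{-1}(V),\pi^\ast F)$.

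As the $g_\alpha$ have positive total degree, $\pi^{-1}(V)$ contains $V\times \{|t_1|=\ldots=|t_r|=|\varpi|^n\}$ for large $n$. Hence the projection onto the constant term extends to a continuous map
\[
\Gamma(\pi^{-1}(V),\pi^\ast F)\to F(V)\ .
\]
By density, this map is independent of the trivializations and compatible with shrinking $V$. Take an admissible cover of $X^\an$ by such $V$. Finite intersections are of the same kind, as $X$ is separated. The \v{C}ech complex of $F$ is then a retract of the \v{C}ech complex of $\pi^\ast F$, and both compute cohomology. Thus $H^i(X^\an,F)$ is a retract of $H^i(U^\an,\pi^\ast F)$.
\end{proof}

We now fix $A$, the open subset $U=\Spec A\setminus V(f_1,\ldots,f_r)$ with $r\geq 1$, and an integer $q\geq 0$. Present $A$ as a quotient of a Tate algebra, and let $A_0\subset A$ be the image of the power series with coefficients in $\cO_K$. After rescaling, all $f_j$ lie in $A_0$. For $m\geq 1$, let
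\[
\Kos(m)=\bigotimes_{j=1}^r\ (A_0\xrightarrow{f_j^m} A_0)
\]
be the Koszul complex, in cohomological degrees $0,\ldots,r$. Let $P(m)$ be its quotient by the subcomplex of terms of degree $>q+1$. For $m\leq m^\prime$ there are the usual transition maps $\Kos(m)\to \Kos(m^\prime)$ and $P(m)\to P(m^\prime)$, which are the identity in degree $0$.

\begin{definition} Condition $(E_q)$ holds if there is an integer $c\geq 1$ such that for every $m\geq 1$ there is a map of complexes of $A_0$-modules
\[
\theta_m: P(m)\to \Kos(cm)
\]
which in degree $0$ is multiplication by $\varpi^{cm}$.
\end{definition}

This is an effective form of the inequality $\cd(U)\leq q$, in which both pole orders and denominators are bounded linearly in $m$. In characteristic $p$, such bounds come for free.

\begin{proposition}\label{prop:frobenius} If $K$ has characteristic $p$ and $\cd(U)\leq q$, then $(E_q)$ holds.
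\end{proposition}

\begin{proof} The complex $D=\varinjlim_m \Kos(m)\otimes_{A_0} A$ is the extended \v{C}ech complex of $f_1,\ldots,f_r$. For $i\geq 2$ one has $H^i(D)=H^{i-1}(U,\cO)$, so $H^i(D)=0$ for $i\geq q+2$.

Let $\iota: \Kos(1)\otimes_{A_0} A\to D$ be the natural map. By descending induction on $i\geq q+2$, we find maps $h^i: \Kos(1)^i\otimes_{A_0} A\to D^{i-1}$ with $\iota^i=dh^i+h^{i+1}d$. Indeed, $\iota^i-h^{i+1}d$ takes values in cocycles, hence in coboundaries, and its source is free. Set $h^i=0$ for $i\leq q+1$. Then $\iota-dh-hd$ vanishes in degrees $>q+1$ and is the identity in degree $0$. Its source is a bounded complex of finite free modules, so it comes from a map
\[
\theta: P(1)\otimes_{A_0} A\to \Kos(Q)\otimes_{A_0} A
\]
for some $Q\geq 1$. Choose $c_0\geq 1$ such that all matrix entries of $\theta$ lie in $\varpi^{-c_0}A_0$.

Given $m$, let $m^\prime$ be the power of $p$ with $m\leq m^\prime<pm$. The map $x\mapsto x^{m^\prime}$ is a ring endomorphism of $A$. Apply it to the entries of $\theta$ and of the differentials, and multiply the resulting map by $\varpi^{c_0m^\prime}$. This gives a map $P(m^\prime)\to \Kos(Qm^\prime)$ over $A_0$, equal to $\varpi^{c_0m^\prime}$ in degree $0$. Take $c=p\max(c_0,Q)$. Composing with $P(m)\to P(m^\prime)$ and $\Kos(Qm^\prime)\to \Kos(cm)$, and multiplying by $\varpi^{cm-c_0m^\prime}$, gives $\theta_m$.
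\end{proof}

\begin{remark} The use of Frobenius to control local cohomology is due to Peskine--Szpiro, \cite{PeskineSzpiro}. For the top local cohomology module, raising a single equation to Frobenius powers is a familiar argument, cf.~Hochster, \cite{Hochster}. We have applied it to a map of complexes and kept track of denominators.
\end{remark}

By Propositions~\ref{prop:cone} and~\ref{prop:frobenius}, Theorem~\ref{thm:main} follows from the next statement. Its proof occupies Lectures III to V.

\begin{theorem}\label{thm:effective} Let $K$ be of any characteristic, and assume $(E_q)$. Then $H^i(U^\an,F)=0$ for all $i>q$ and all coherent sheaves $F$ on $U^\an$.
\end{theorem}

\begin{warning} In characteristic $0$, we do not know whether $\cd(U)\leq q$ implies $(E_q)$. A single equation is no longer enough there. In the ring
\[
\mathbb Q[x,y,z,u,v,w]/(x^2y^2z^2-ux^3-vy^3-wz^3)
\]
the class of $1/xyz$ in $H^3_{(x,y,z)}$ vanishes, but Roberts, \cite{Roberts}, shows that this module is nonzero.
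\end{warning}

\section{Lecture III: Lattices}

Fix a coherent sheaf $F$ on $U^\an$. If $F$ were algebraic, every algebraic cohomology class of positive degree would be killed by powers of the $f_j$. The aim of this lecture is an approximate version of this fact for arbitrary $F$. This will be our answer to Problem (ii).

For an integer $b\geq 1$, consider the rational subsets
\[
U_{b,j}=\{|f_1|,\ldots,|f_r|,|\varpi|^b\leq |f_j|\}\subset \Sp A\ .
\]
Let $U_b$ be their union, and write $U_{b,J}=\bigcap_{j\in J} U_{b,j}$ for $\emptyset\neq J\subset \{1,\ldots,r\}$. Let $C_b^\bullet$ be the alternating \v{C}ech complex of $F$ for this cover of $U_b$. It is a complex of Banach spaces.

For $a\leq b$ and $j\in J$, the function $f_j$ is invertible on $U_{b,J}$, and $U_{a,J}\subset U_{b,J}$ is the Weierstrass domain $\{|\varpi^a/f_j|\leq 1\}$. So the spaces $\bigcup_b U_{b,J}$ are quasi-Stein. The spaces $\bigcup_b U_{b,j}$ form an admissible cover of $U^\an$, as any affinoid in $U^\an$ lies in some $U_b$. Therefore
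\begin{equation}\label{eq:limit}
H^i(U^\an,F)=H^i(\varprojlim_b C_b^\bullet)\ .
\end{equation}

We use Raynaud's formal models, in the form given by Bosch--L\"utkebohmert, \cite{BoschLuetkebohmert}. Consider the admissible blow-up of $\Spf A_0$ in the ideal $(f_1,\ldots,f_r,\varpi^b)$. Let $\fU_b$ be the union of its affine charts
\[
\fU_{b,j}=\Spf A_0\left\langle \frac{f_1}{f_j},\ldots,\frac{f_r}{f_j},\frac{\varpi^b}{f_j}\right\rangle\ ,\qquad j=1,\ldots,r\ .
\]
Here, as usual, $\varpi$-torsion has been divided out. The generic fibre of $\fU_{b,j}$ is $U_{b,j}$. Cohomology of coherent sheaves on $\fU_b$ will always be computed by the \v{C}ech complex of this affine cover.

The ideal $\cI=(f_1,\ldots,f_r)\subset \cO_{\fU_b}$ is invertible and contains $\varpi^b$. So $\cJ=\varpi^b\cI^{-1}$ is also an invertible ideal. On $\fU_{b,j}$ these ideals are generated by $f_j$ and $\varpi^b/f_j$, respectively.

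A \emph{lattice} on $\fU_b$ is a $\varpi$-torsion free coherent sheaf $\cF$ with generic fibre $F|_{U_b}$. Lattices exist, as any coherent sheaf on the generic fibre of a quasicompact admissible formal scheme has a coherent model, cf.~\cite[Section 5]{BoschLuetkebohmert}. If $\cF$ is a lattice, then so is $\cI^n\cF=\cI^n\otimes \cF$ for every $n\in \mathbb Z$.

\begin{definition} A lattice $\cF$ on $\fU_b$ is \emph{good} if
\[
H^i(\fU_b,\cI^n\cF/\varpi^{bn}\cF)=0
\]
for all $i>0$ and all $n\geq 1$.
\end{definition}

\begin{proposition}\label{prop:good} For every $b\geq 1$, there is a good lattice on $\fU_b$.
\end{proposition}

What matters is the exponent $bn$. Vanishing to order $n$ along the $f_j$ buys the precision $\varpi^{bn}$, and $b$ can be taken as large as we like, because $F$ is defined on all of $U^\an$. The proof is the d\'evissage familiar from Grothendieck's existence theorem.

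\begin{proof} Let $Y\subset \fU_b$ be the closed subscheme defined by $\cJ$. It lives over $\Lambda=A_0/\varpi^b$. The generators $f_1,\ldots,f_r$ of $\cI|_Y$ define a map $Y\to \mathbb P^{r-1}_\Lambda$ under which $\cO(1)$ pulls back to $\cI|_Y$. The preimage of the $j$-th standard chart is $Y\cap \fU_{b,j}$, whose ring of functions is generated over $\Lambda$ by the $f_l/f_j$. So this map is a closed immersion, of finite presentation.

Take any lattice $\cF$, and regard $\overline{\cF}=\cF/\cJ\cF$ as a finitely presented sheaf on $\mathbb P^{r-1}_\Lambda$. Replacing $\cF$ by $\cI^N\cF$ replaces $\overline{\cF}$ by $\overline{\cF}(N)$. By Lemma~\ref{lem:serre} below, we can thus arrange that $\overline{\cF}(l)$ has no higher cohomology for any $l\geq 1$.

Now filter $\cI^n\cF$ by the subsheaves $\cJ^l\cI^n\cF$ for $l=0,\ldots,n$. The last one is $\varpi^{bn}\cF$. Local generators of $\cI$ and $\cJ$ divide $\varpi^b$, so they act injectively on $\cF$. As $\cJ\cong \cI^{-1}$, the graded pieces are
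\[
\cJ^l\otimes \cI^n\otimes \overline{\cF}\cong \overline{\cF}(n-l)\ ,\qquad l=0,\ldots,n-1\ .
\]
None of these has higher cohomology.
\end{proof}

We end with some notation. Fix a lattice $\cF$ on $\fU_b$. For $1\leq a\leq b$ there is a natural map $\fU_a\to \fU_b$, compatible with the charts and with $\cI$. The pullback of $\cF$, modulo $\varpi$-torsion, is a lattice $\cF_a$ on $\fU_a$. For $n\geq 0$, let
\[
L_a^\bullet(n)\subset C_a^\bullet
\]
be the \v{C}ech complex of $\cI^{-n}\cF_a$. Its terms are open bounded $\cO_K$-submodules, consisting of the integral cochains with poles of order at most $n$. For $a\leq a^\prime\leq b$, restriction maps $L_{a^\prime}^\bullet(n)$ into $L_a^\bullet(n)$. As $\varpi^a\in \cI$ on $\fU_a$, we have
\begin{equation}\label{eq:poles}
L_a^\bullet(0)\subset L_a^\bullet(n)\subset \varpi^{-an}L_a^\bullet(0)\ .
\end{equation}

\section*{Appendix to Lecture III: Serre vanishing}

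The ring $\Lambda=A_0/\varpi^b$ need not be noetherian, so we include the following lemma.

\begin{lemma}\label{lem:serre} Let $M$ be a finitely presented sheaf on $\mathbb P^{r-1}_\Lambda$. Then $H^i(\mathbb P^{r-1}_\Lambda,M(l))=0$ for all $i>0$ and all sufficiently large $l$.
\end{lemma}

\begin{proof} Topologically finitely presented $\cO_K$-algebras are coherent rings, cf.~\cite[Section 1]{BoschLuetkebohmert}. This applies to polynomial algebras over $\Lambda$. Choose a surjection $E\to M$ from a finite sum of line bundles $\cO(d)$. Its kernel $M^\prime$ is then again finitely presented. For large $l$ and $i>0$, the group $H^i(M(l))$ injects into $H^{i+1}(M^\prime(l))$. Cohomology vanishes in degrees $\geq r$, so descending induction on $i$ gives the result.
\end{proof}

\section{Lecture IV: Primitives with bounds}

From now on we assume $(E_q)$, with constant $c$, and put
\[
\gamma=2rc+1\ .
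\]
This constant depends neither on $F$ nor on $b$. In this lecture we find primitives on the quasicompact pieces $U_a$.

\begin{proposition}\label{prop:primitive} Let $a\geq 1$ and $b\geq \gamma^2(a+2)$, and fix a good lattice on $\fU_b$. Let $i>q$ and $n\geq 1$. Then for every cocycle $\xi\in L_b^i(n)$, there is some
\[
\eta\in \varpi^{-\gamma n}L_a^{i-1}(\gamma n)
\]
with $d\eta=\xi|_{U_a}$.
\end{proposition}

This will be obtained by iterating the following approximate statement, which takes place on $\fU_b$ alone.

\begin{lemma}\label{lem:step} Fix a good lattice on $\fU_b$, and let $i>q$ and $n\geq 1$. Every cocycle $\xi\in L_b^i(n)$ can be written as $\xi=d\eta+\xi^\prime$ with
\[
\eta\in \varpi^{-\gamma n}L_b^{i-1}(\gamma n)\ ,\qquad \xi^\prime\in \varpi^{(b-\gamma)n}L_b^i(\gamma n)\ .
\]
\end{lemma}

\begin{proof}[Lemma~\ref{lem:step} $\Rightarrow$ Proposition~\ref{prop:primitive}] Put $n_s=\gamma^s n$, $t_0=0$ and $t_{s+1}=(b-\gamma)n_s\geq 0$. Starting from $\xi_0=\xi$, and applying the lemma to $\varpi^{-t_s}\xi_s$, we get cocycles $\xi_s$ and cochains $\eta_s$ with
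\[
\xi_s=d\eta_s+\xi_{s+1}\ ,\qquad \xi_s\in \varpi^{t_s}L_b^i(n_s)\ ,\qquad \eta_s\in \varpi^{t_s-n_{s+1}}L_b^{i-1}(n_{s+1})\ .
\]
For $s\geq 1$, we have
\[
t_s-(a+1)n_{s+1}=(b-\gamma-(a+1)\gamma^2)n_{s-1}\geq (\gamma^2-\gamma)n_{s-1}\geq n_{s-1}\ .
\]
By \eqref{eq:poles}, the restrictions of $\eta_s$ and $\xi_s$ to $U_a$ thus lie in $\varpi^{n_{s-1}}L_a^\bullet(0)$. So $\xi_s|_{U_a}\to 0$, and $\sum_{s\geq 1}\eta_s|_{U_a}$ converges in $L_a^{i-1}(0)$. The cochain $\eta=\sum_{s\geq 0}\eta_s|_{U_a}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}] Let $\cF$ be the good lattice. For a bounded complex $P$ of finite free $A_0$-modules and a coherent sheaf $\cG$ on $\fU_b$, write $H^i(P\otimes \cG)$ for the hypercohomology of $P\otimes_{A_0}\cG$. It is computed by tensoring $P$ with the \v{C}ech complex of $\cG$. We write $\epsilon$ for the projection of $P(m)$ or $\Kos(m)$ onto its term $A_0$ in degree $0$; this is a map of complexes.

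Consider the short exact sequence $0\to \cG^\prime\to \cG\to \cG^{\prime\prime}\to 0$ given by
\[
\cG^\prime=\cI^n\cF/\varpi^{bn}\cF\ ,\qquad \cG=\cI^{-n}\cF/\varpi^{bn}\cF\ ,\qquad \cG^{\prime\prime}=\cI^{-n}\cF/\cI^n\cF\ .
\]
With $P=P(2n)$, we get a commutative square
\[\xymatrix{
H^i(P\otimes \cG)\ar[r]\ar[d]_\epsilon & H^i(P\otimes \cG^{\prime\prime})\ar[d]^\epsilon\\
H^i(\cG)\ar[r] & H^i(\cG^{\prime\prime})\ .
}\]
We claim that the left map is surjective. As $\cF$ is good, the cohomology of $\cG^\prime$ sits in degree $0$. Since $i\geq 1$, the lower map is therefore injective. As $P$ sits in degrees $\leq q+1<i+1$, we also get $H^{i+1}(P\otimes \cG^\prime)=0$, so the upper map is surjective. Finally, all $f_j^{2n}$ kill $\cG^{\prime\prime}$. So the differential of $P\otimes \cG^{\prime\prime}$ is zero, and the right map is surjective. These three facts prove the claim.

Put $M=2cn$. The map $\theta_{2n}: P\to \Kos(M)$ satisfies $\epsilon\circ\theta_{2n}=\varpi^M\epsilon$. The claim therefore gives
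\begin{equation}\label{eq:image}
\varpi^M H^i(\cG)\subset \mathrm{im}\left(H^i(\Kos(M)\otimes \cG)\xrightarrow{\epsilon} H^i(\cG)\right)\ .
\end{equation}

Next, let $\mathcal K\subset \Kos(M)\otimes \cI^{-rM}$ be the subcomplex with terms
\[
\mathcal K^l=\Kos(M)^l\otimes \cI^{(l-r)M}\ ,\qquad l=0,\ldots,r\ .
\]
It contains $\Kos(M)\otimes \cO_{\fU_b}$. On $\fU_{b,j}$, trivializing $\cI$ by $f_j$ identifies $\mathcal K$ with the Koszul complex of $(f_1/f_j)^M,\ldots,(f_r/f_j)^M$. One of these elements is $1$, so $\mathcal K$ is locally split exact, and $\mathcal K\otimes \cG$ is exact. The map
\[
\Kos(M)\otimes \cG\to \Kos(M)\otimes \cG\otimes \cI^{-rM}
\]
factors over $\mathcal K\otimes \cG$, so it is zero on hypercohomology.

Together with \eqref{eq:image}, this shows that $\varpi^M\xi$ becomes a coboundary in the \v{C}ech complex of
\[
\cG\otimes \cI^{-rM}=\cI^{-\gamma n}\cF/\varpi^{bn}\cI^{-rM}\cF\ ,
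\]
where we used $n+rM=\gamma n$. The charts and their intersections are affine, so a primitive lifts to $\cI^{-\gamma n}\cF$. Thus
\[
\varpi^M\xi\in dL_b^{i-1}(\gamma n)+\varpi^{bn}L_b^i(\gamma n)\ .
\]
Dividing by $\varpi^M$ and using $M\leq \gamma n$ gives the lemma.
\end{proof}

\section{Lecture V: Approximation}

It remains to deal with Problem (iii). The passage from an approximation theorem to a vanishing theorem is the classical one, cf.~\cite{AndreottiGrauert}, \cite{Kiehl}. The approximation theorem itself comes from the bounds in Proposition~\ref{prop:primitive}. We keep assuming $(E_q)$.

\begin{proposition}\label{prop:runge} Let $i\geq q$ and $a\geq 1$. Put $a^\prime=\gamma(a+1)$, and let $a^{\prime\prime}\geq a^\prime$. For every cocycle $\zeta\in C^i_{a^\prime}$, there is a sequence of cocycles in $C^i_{a^{\prime\prime}}$ whose restrictions to $U_a$ converge to $\zeta|_{U_a}$.
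\end{proposition}

\begin{proof} Put $b=\gamma^2(a^{\prime\prime}+2)$, and fix a good lattice on $\fU_b$. We expand cochains on $U_{a^\prime}$ by pole order. Let $R^\bullet$ be the complex of sequences $x=(x_n)_{n\geq 0}$ in $C_b^\bullet$ such that $x_n\in \varpi^{t_n}L_b^\bullet(n)$ for some integers $t_n\to\infty$. Define maps of complexes
\[
R^\bullet\xrightarrow{\delta} R^\bullet\xrightarrow{\sigma} C_{a^\prime}^\bullet\to 0\ ,\qquad \delta(x)_n=\varpi^{a^\prime}x_n-x_{n-1}\ ,\qquad \sigma(x)=\sum_{n\geq 0}\varpi^{a^\prime n}x_n|_{U_{a^\prime}}\ ,
\]
where $x_{-1}=0$. The sum converges by \eqref{eq:poles}.

This sequence is exact. To see this, consider the component indexed by $J$, choose $j\in J$, and put $W=F(U_{b,J})$. The map $x\mapsto \sum_n f_j^nx_nu^n$ identifies this component of $R^\bullet$ with the module $W\langle u\rangle$ of restricted power series. It turns $\delta$ into multiplication by $\varpi^{a^\prime}-f_ju$, and $\sigma$ into evaluation at $u=\varpi^{a^\prime}/f_j$. Exactness is then the formula
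\[
F(U_{a^\prime,J})=W\langle u\rangle/(u-\varpi^{a^\prime}/f_j)
\]
for sections over a Weierstrass domain.

Write $\zeta=\sigma(x)$. Then $\sigma(dx)=0$, so $dx=\delta(y)$ for some $y\in R^{i+1}$. Say $y_n\in \varpi^{t_n}L_b^{i+1}(n)$ with $t_n\to\infty$. The partial sums
\[
\zeta_N=\sum_{n=0}^N \varpi^{a^\prime n}x_n\in C_b^i
\]
converge to $\zeta$ on $U_{a^\prime}$. Their coboundaries telescope:
\[
d\zeta_N=\varpi^{a^\prime(N+1)}y_N\in \varpi^{a^\prime N+t_N}L_b^{i+1}(N)\ .
\]
As $i+1>q$, Proposition~\ref{prop:primitive} gives, for each $N\geq 1$, a cochain
\[
\eta_N\in \varpi^{a^\prime N+t_N-\gamma N}L^i_{a^{\prime\prime}}(\gamma N)
\]
with $d\eta_N=d\zeta_N$ on $U_{a^{\prime\prime}}$. By \eqref{eq:poles} and the choice of $a^\prime$,
\[
\eta_N|_{U_a}\in \varpi^{(a^\prime-\gamma-a\gamma)N+t_N}L_a^i(0)=\varpi^{t_N}L_a^i(0)\ .
\]
So the cocycles $\zeta_N-\eta_N\in C^i_{a^{\prime\prime}}$ converge to $\zeta$ on $U_a$.
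\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}] Let $i>q$. By \eqref{eq:limit}, we have to find a primitive of any cocycle $\xi\in \varprojlim_b C_b^i$.

First, $\xi$ has a primitive on each $U_a$. Indeed, take $b=\gamma^2(a+2)$ and a good lattice on $\fU_b$. A nonzero scalar multiple of $\xi|_{U_b}$ lies in $L_b^i(1)$, so Proposition~\ref{prop:primitive} applies.

Put $a_0=1$ and $a_{s+1}=\gamma(a_s+1)$, and fix a norm $||\cdot||_s$ on each $C^{i-1}_{a_s}$. We construct primitives $\eta_s\in C^{i-1}_{a_{s+1}}$ of $\xi$ such that
\[
||\eta_{s+1}-\eta_s||_t\leq 2^{-s}\qquad \text{for all } t\leq s\ .
\]
Choose $\eta_0$ arbitrarily. Given $\eta_s$, pick any primitive $\eta^\prime$ on $U_{a_{s+2}}$. Then $\eta_s-\eta^\prime$ is a cocycle on $U_{a_{s+1}}$, of degree $i-1\geq q$. By Proposition~\ref{prop:runge}, it can be approximated on $U_{a_s}$ as closely as we wish by a cocycle $z$ on $U_{a_{s+2}}$. We can thus take $\eta_{s+1}=\eta^\prime+z$. The $\eta_s$ converge on every $U_{a_t}$, and their limit is a primitive of $\xi$ in $\varprojlim_b C_b^{i-1}$.
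\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We finish with the corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:constant}] As $X\to X_0$ is affine, Theorem~\ref{thm:main} gives $\acd(X^\an)\leq \cd(X)\leq \cd(X_0)$. So it suffices to show that for coherent $F_0$ on $X_0$, with pullback $F$ to $X^\an$, the map $H^i(X_0,F_0)\to H^i(X^\an,F)$ is injective.

Since $k\cap \varpi\cO_K=0$, there is a $k$-linear map $\tau: K\to k$ with $\tau(1)=1$ and $\tau(\varpi\cO_K)=0$. Let $V=\Spec R\subset X_0$ be an affine open, and put $M=F_0(V)$. Restricting to the affinoid $\Sp(R\widehat{\otimes}_k K)\subset V_K^\an$ and applying $\tau$ gives a map
\[
F(V_K^\an)\to M\widehat{\otimes}_k K\to M\otimes_k (K/\varpi\cO_K)\xrightarrow{\tau} M\ .
\]
It is natural in $V$ and restricts to the identity on $M$. The spaces $V_K^\an$ are quasi-Stein. For a finite affine cover of $X_0$, we thus get a retraction between \v{C}ech complexes that compute the two cohomology groups.
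\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CM}] Let $S/I$ be the homogeneous coordinate ring of $Y$, where $S=K[x_0,\ldots,x_n]$. By Peskine--Szpiro, \cite[Chapter III, Proposition 4.1]{PeskineSzpiro}, if $S/I$ is Cohen--Macaulay of codimension $e$ in characteristic $p$, then $H^i_I(S)=0$ for $i>e$. By right exactness of the highest nonvanishing local cohomology functor, the same vanishing holds for all $S$-modules. Hence $\cd(\mathbb P^n_K\setminus Y)\leq e-1$, and Theorem~\ref{thm:main} gives the upper bound.

A homogeneous system of parameters of $S/I$ has $n-e+1$ elements, and cuts out a closed subscheme $Z\subset \mathbb P^n_K$ disjoint from $Y$, with $\dim Z\geq e-1$. For large $N$ we have $H^{\dim Z}(Z,\cO(-N))\neq 0$. By GAGA, \cite{Koepf}, the same holds on $Z^\an$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:etale}] Coherent sheaves on a rigid space satisfy \'etale descent, and their cohomology can be computed on the \'etale site, cf.~\cite[Section 3.2]{deJongvanderPut}. So $E=\mathbb L\otimes_{\mathbb F_p}\cO$ is a vector bundle on $X^\an$, possibly not algebraic. By Theorem~\ref{thm:main}, it has no \'etale cohomology above degree $\cd(X)$. The result follows from the Artin--Schreier sequence
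\[
0\to \mathbb L\to E\xrightarrow{1-\mathrm{id}\otimes \mathrm{Frob}} E\to 0\ .\qedhere
\]
\end{proof}

\end{document}
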